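# THE MARTINGALE SINKHORN ALGORITHM AND YOUNG FUNCTIONS

Claude

*Autonomous unpublished manuscript*

We prove that Sinkhorn's algorithm for the martingale Schrödinger bridge converges in relative entropy, in any dimension, without assuming irreducibility, compact supports or the existence of potentials. Apart from finite entropy and solvability of the individual steps, the essential hypothesis is an exponential integrability condition. The theorem covers Guyon's algorithm for the joint calibration to S&P 500 and VIX options. A counterexample shows that the exponential function cannot be replaced by any Young function of smaller growth. Finally, if the updates are capped, the algorithm converges for arbitrary priors and integrable marginals, in any number of periods and in continuous time. The proofs share their use of Young functions with [*Ann. Appl. Probab.* **16** (2006) 2055–2077].

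**1. Introduction.** A pricing measure is calibrated if it is a martingale measure and has the marginal laws implied by option prices. Henry-Labordère [12] proposed to select the calibrated measure which is closest in relative entropy to a given prior. It is called the *martingale Schrödinger bridge*; see [16]. Guyon [11] used the same principle to calibrate jointly to S&P 500 and VIX options. The bridge is computed by an extension of Sinkhorn's algorithm; see also De March [7]. One fits the marginals in turn, tilts each conditional law exponentially until its drift vanishes, and starts again.

On a finite state space, convergence goes back to Csiszár [5]. For general spaces and no martingale constraint, convergence theorems with unbounded costs are due to Rüschendorf [17], Nutz and Wiesel [15] and Ghosal and Nutz [10]. With the martingale constraint, Chen, Conforti, Ren and Wang [4] obtained exponential convergence on the real line, and Eckstein and Lakhal [8] treated general linear constraints. The closest and most recent result is the exponential convergence theorem of Kazeykina, Ren and Wang [13]. These three papers work with uniform bounds on the dual variables, the so-called potentials.

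However, such bounds fail in very simple situations. Let the initial law be $\frac12(\delta_{-1}+\delta_1)$, let the terminal law be uniform on $[-2,2]$ and let the prior be their product. The only martingale coupling preserves signs. It has finite entropy, but it is not equivalent to the prior, so potentials do not exist. The problem is therefore whether the algorithm converges as soon as there is a calibrated measure of finite entropy. As far as we know, this has been open even for compactly supported marginals and the product prior.

In the present paper we show that the answer is positive under an exponential integrability condition (Theorem 4.2) and negative in general (Theorem 6.1). The condition bounds the density of the prior from below on an arbitrarily small set of initial states, and it restricts the tails of the terminal law. It holds, for instance, for costs of linear growth if the terminal law has some exponential moment. For such costs this moment condition is optimal among all conditions given by a Young function. We also show that capping the updates removes every hypothesis except finite entropy and first moments (Theorem 7.1). We obtain no rates, so under their own assumptions the results of [4, 8, 13] remain sharper.

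The method shares its use of Young functions with Klein's fundamental theorem of asset pricing for large financial markets [14]. There, a bound on expected utility places the *shortfall* of a claim in the ball of a Young function. The shortfall is then paired with densities from the complementary ball, and gains are simply discarded. Moreover, a single Young function bounding a sequence of martingale densities yields contiguity. Here each step of the algorithm is a utility maximization, and the shortfall of the option bought in that step is bounded by the increase of the certainty equivalent. Gains cannot be discarded for free, because this would destroy the martingale property. We superhedge them instead. The outcome is a sequence of martingale measures bounded in $L\log L$, with the optimal bound.

Four ingredients are borrowed. The trimming of a measure in Claim 2 is a variant of the rounding in [1]. The selection of good iterations from a square summable sequence is the device of [3]. Exponential moments are paired with the entropy of a marginal in [10]. The normalization of potentials by affine functions is familiar from martingale transport [2].

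The paper is organized as follows. Section 2 fixes the notation and Section 3 describes the algorithm. The main theorem is stated and proved in Section 4. Section 5 gives conditions under which all steps can be carried out, and two applications. Section 6 contains the counterexample and Section 7 the capped algorithm. Standard facts on Young functions and entropy are collected in the Appendix.

**2. Notation and calibrated measures.** Let $(\mathcal X_i,\mu_i)$, $i=1,\dots,k$, and $(\mathcal Y,\nu)$ be probability spaces. Put $\mathcal X=\prod_i\mathcal X_i$ and $\mu=\bigotimes_i\mu_i$. The point $x=(x_1,\dots,x_k)$ is observed at the first date and $y$ at the second. The prior is a probability measure
$$R=r\cdot(\mu\otimes\nu),$$
where the density $r$ may have zeros. We are given $\mathbb R^d$-valued functions $\varphi\in L^2(\nu)$ and $b_i\in L^2(\mu_i)$, and we set
$$b(x)=\sum_{i=1}^k b_i(x_i),\qquad Z(x,y)=\varphi(y)-b(x).$$
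Let $K$ be the closed convex hull of the support of $\nu\circ\varphi^{-1}$. Throughout, we assume that $K$ has nonempty interior and that
$$(2.1)\qquad \int\varphi\,d\nu=\sum_i\int b_i\,d\mu_i .$$
The *classical case* is $k=1$, $\mathcal X=\mathcal Y=\mathbb R^d$, $b(x)=x$, $\varphi(y)=y$. The function $-\log r$ is called the cost.

A finite measure $Q=q\cdot(\mu\otimes\nu)$ is *driftless* if, for $\mu$-a.e. $x$,
$$\int|Z(x,y)|\,q(x,y)\,\nu(dy)<\infty\qquad\text{and}\qquad\int Z(x,y)\,q(x,y)\,\nu(dy)=0 .$$
Let $M$ be the set of driftless probability measures with marginals $\mu_1,\dots,\mu_k,\nu$. Note that (2.1) is necessary for $M\ne\varnothing$. The value of the problem is
$$I=\inf_{P\in M}H(P|R),$$
where $H$ is relative entropy (see Section A.2) and $\inf\varnothing=\infty$.

A *portfolio* consists of real-valued options $f_i\in L^1(\mu_i)$, $g\in L^1(\nu)$ and a measurable hedge $\Delta:\mathcal X\to\mathbb R^d$. Its payoff and its price are
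$$s=\sum_if_i(x_i)+g(y)+\Delta(x)\cdot Z,\qquad \pi(s)=\sum_i\int f_i\,d\mu_i+\int g\,d\nu .$$
A function is called quasi-integrable if its positive or its negative part is integrable. For an affine function $\ell(z)=\alpha+\beta\cdot z$ on $\mathbb R^d$ we write $|\ell|=|\alpha|+|\beta|$.

LEMMA 2.1. *Let $Q$ be driftless and $\Delta$ measurable. If $u$ and $u+\Delta\cdot Z$ are both $Q$-quasi-integrable, then they have the same integral.*

PROOF. Fubini's theorem applies to both functions. For a.e. $x$ the inner integrals agree, because $\Delta(x)\cdot Z(x,\cdot)$ is integrable with integral zero. □

**3. The algorithm and the shortfall of its portfolios.** Start from a probability measure $P_0=e^{s_0}R$, where $s_0$ is a portfolio; the usual choice is $s_0=0$. Step $n$ produces $P_n=e^{h_n}P_{n-1}$ and a number $\delta_n$. There are two kinds of steps.

*Marginal step.* Let $\lambda$ be one of $\mu_1,\dots,\mu_k,\nu$, and let $\rho\cdot\lambda$ be the corresponding marginal of $P_{n-1}$. Put
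$$h_n=-\log\rho,\qquad \delta_n=\int h_n\,d\lambda=H(\lambda|\rho\cdot\lambda).$$
The step is defined if $\delta_n<\infty$. In this case $h_n\in L^1(\lambda)$, and $P_n$ has the marginal $\lambda$.

*Hedging step.* Find a measurable $\Delta$ such that $e^{\Delta\cdot Z}P_{n-1}$ satisfies the two conditions in the definition of a driftless measure. The step is defined if such a $\Delta$ exists. Since $e^t(1-t)\le1$, the mass of $e^{\Delta\cdot Z}P_{n-1}$ is at most one. Write it as $e^{-\delta_n}$ and put $h_n=\Delta\cdot Z+\delta_n$.

DEFINITION 3.1. The *martingale Sinkhorn algorithm* repeats the following cycle of $k+2$ steps: the marginal steps for $\mu_1,\dots,\mu_k$, the marginal step for $\nu$, the hedging step. It is *well defined* if all of its steps are.

In the classical case, a hedging step and the marginal step which follows it form the usual joint update of the two potentials depending on $x$.

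We have $P_n=e^{s_n}R$, where $s_n=s_0+h_1+\dots+h_n$ is a portfolio. Denote its components by $f_{i,n}$, $g_n$ and $\Delta_n$. The constant $\delta_n\ge0$ of a hedging step is added to the option on $x_1$. The price is
$$\pi_n=\pi(s_n)=\pi_0+\delta_1+\dots+\delta_n .$$
As $\int e^{s_n}dR=1$, the number $\pi_n$ is the certainty equivalent, for exponential utility under $R$, of the zero-cost claim $\pi_n-s_n$. The following identities are standard; compare [5, 13].

LEMMA 3.2. *As long as the steps are defined, $H(P_n|P_{n-1})=\delta_n$. If $P\in M$ and $H(P|R)<\infty$, then*
$$(3.1)\qquad H(P|P_n)=H(P|R)-\pi_n .$$
*In particular, if $I<\infty$, then $\pi_n\le I$ and no marginal step can fail to be defined.*

PROOF. The first identity is clear for a marginal step. For a hedging step it follows from Lemma 2.1, since $h_n^-\in L^1(P_n)$.

Next, $\log(dP/dP_n)=\log(dP/dR)-s_n$ has a $P$-integrable negative part. Hence $s_n^+\in L^1(P)$, and Lemma 2.1 gives $\int s_n\,dP=\pi_n$. This proves (3.1). If step $n+1$ is a marginal step, then $\delta_{n+1}\le H(P|P_n)<\infty$, as entropy decreases on passing to marginals. □

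Put
$$T_n=1+\sum_{j=1}^n\sqrt{\delta_j}.$$
The next lemma is the counterpart of the shortfall estimate in the proof of Proposition 5.2 of [14].

LEMMA 3.3. *We have $f_{i,n}^-\le f_{i,0}^-+\xi_{i,n}$ and $g_n^-\le g_0^-+\xi_n$, where $\xi_{i,n}\geq 0$ and $\xi_n\geq 0$ have norm at most $\sqrt2\,T_n$ in $L^2(\mu_i)$ and $L^2(\nu)$, respectively.*

PROOF. Let $\Phi(t)=e^t-1-t$. In a marginal step, $\int e^{-h_j}d\lambda=1$. Therefore
$$\frac12\int(h_j^-)^2\,d\lambda\le\int\Phi(h_j^-)\,d\lambda\le\int(e^{-h_j}-1+h_j)\,d\lambda=\delta_j .$$
Add up the functions $h_j^-$ which belong to the marginal in question. Hedging steps can only increase the options. □

**4. Convergence of the martingale Sinkhorn algorithm.**

DEFINITION 4.1. The data satisfy *condition* (E) if there are a measurable $\kappa:\mathcal Y\to[0,\infty)$ with $\int e^{t\kappa}d\nu<\infty$ for some $t>0$, a set $A\subseteq\mathcal X$ with $\mu(A)>0$ and an affine function $\ell_*$ such that

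(E1) $r(x,y)\ge e^{-\kappa(y)}$ a.e. on $A\times\mathcal Y$;

(E2) $|\varphi|\le\kappa+\ell_*(\varphi)$ $\nu$-a.e.

Nothing is required of $r$ outside $A\times\mathcal Y$, and no upper bound on $r$ is imposed. Condition (E2) can be met whenever $|\varphi|$ has some exponential moment. It holds with no restriction on the tails if $\varphi$ takes values in $[0,\infty)^d$, that is, for nonnegative prices. The same is true for $\varphi(y)=(y,\log y)$, since then $|\varphi(y)|\le3y-\log y$.

THEOREM 4.2. *Assume* (E) *and suppose that the algorithm is well defined. Then $\pi_n\uparrow I$. If $I<\infty$, the infimum is attained at a unique $P^*\in M$ and*
$$H(P^*|P_n)=I-\pi_n\longrightarrow0 .$$
*In particular, $P_n\to P^*$ in total variation.*

The theorem has the form of a fundamental theorem of asset pricing. Either the algorithm finds zero-cost claims with unbounded certainty equivalents, or it converges to the martingale Schrödinger bridge.

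PROOF. Let $\pi_\infty=\lim\pi_n$. By Lemma 3.2, $\pi_\infty\le I$. It suffices to prove the following: if $\pi_\infty<\infty$, then there is $Q\in M$ with $H(Q|R)\le\pi_\infty$. Indeed, then $\pi_\infty=I$ and $Q$ is a minimizer. By (3.1), every minimizer $P^*$ satisfies $H(P^*|P_n)=I-\pi_n\to0$, and Pinsker's inequality gives convergence in total variation and uniqueness.

So assume that $\sum_j\delta_j<\infty$. From now on, $n$ runs through the positive multiples of $k+2$. Thus step $n$ is a hedging step, $P_{n-1}$ has the marginal $\nu$, and $g_n=g_{n-1}$. The letter $C$ denotes constants which do not depend on $n$. Put
$$\varepsilon_n=\sum_{j=n-k-1}^n\sqrt{\delta_j}.$$
Then $\sum_n\varepsilon_n^2<\infty$, so $\varepsilon_n\to0$ and $\liminf n\varepsilon_n^2=0$. By the Cauchy–Schwarz inequality, $T_n^2\le Cn$. Hence
$$(4.1)\qquad\liminf_nT_n\varepsilon_n=0 .$$

We first superhedge the option on the second date.

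CLAIM 1. *There are affine functions $\ell_n$ with $|\ell_n|\le CT_n$ and $g_n\le\kappa+\ell_n(\varphi)$ $\nu$-a.e.*

For a.e. $x\in A$, the conditional law of $y$ after the first hedging step is equivalent to $\nu$, and $\varphi$ has mean $b(x)$ under it. Therefore $b(x)\in\operatorname{int}K$. Otherwise there would be a nonzero affine function which is nonpositive on $K$ and vanishes at $b(x)$. It would vanish at $\varphi(y)$ for $\nu$-a.e. $y$, hence on $K$, which is impossible. Shrinking $A$, we may assume that $b(A)$ lies in a compact set $K_0\subset\operatorname{int}K$.

For all affine $\ell$ and all $z\in K_0$,
$$(4.2)\qquad|\ell|\le C\Big(\int\ell(\varphi)^+\,d\nu+\ell(z)^-\Big).$$
Indeed, the expression in parentheses is continuous in $(\ell,z)$ and positively homogeneous in $\ell$. It vanishes only if $\ell\le0$ on $K$ and $\ell(z)\ge0$, that is, only if $\ell=0$. So (4.2) follows by compactness.

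For $x\in A$ define
$$\ell^x(z)=\sum_if_{i,n-1}(x_i)+\Delta_{n-1}(x)\cdot(z-b(x)).$$
The density of $P_{n-1}$ at $(x,y)$ is $r\exp(g_n(y)+\ell^x(\varphi(y)))$, and its $y$-marginal is $\nu$. By (E1),
$$(4.3)\qquad\int_A\exp\big(g_n(y)-\kappa(y)+\ell^x(\varphi(y))\big)\,\mu(dx)\le1\qquad\text{for }\nu\text{-a.e. }y.$$
Use $t^+\le e^t$, integrate over $y$ and apply Lemma 3.3. This gives
$$\int_A\int\ell^x(\varphi)^+\,d\nu\,\mu(dx)\le1+\int\kappa\,d\nu+\int g_n^-\,d\nu\le CT_n .$$
Again by Lemma 3.3,
$$\int_A\ell^x(b(x))^-\,\mu(dx)\le\sum_i\int f_{i,n-1}^-\,d\mu_i\le CT_n .$$
Thus (4.2) shows that $\int_A|\ell^x|\,\mu(dx)\le CT_n$. Let $\bar\ell$ be the $\mu$-average of $\ell^x$ over $A$. Jensen's inequality in (4.3) yields $g_n-\kappa+\bar\ell(\varphi)\le-\log\mu(A)$. Claim 1 follows with $\ell_n=-\bar\ell-\log\mu(A)$.

Now let $\rho_1,\dots,\rho_k$ and $\rho$ be the densities of the marginals of $P_n$ with respect to $\mu_1,\dots,\mu_k$ and $\nu$. Define
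$$\theta(x)=\min\{1,\,1/\rho_1(x_1),\dots,1/\rho_k(x_k)\},\qquad Q_n=\theta P_n .$$
As $\theta$ depends only on $x$, the measure $Q_n$ is driftless. Its $x_i$-marginal is $(1-u_i)\cdot\mu_i$ with $0\le u_i\le1$. Its $y$-marginal is $\sigma\cdot\nu$ with $\sigma\le\rho$. Put $v=(1-\sigma)^+$ and $w=(\sigma-1)^+$. All these functions depend on $n$.

CLAIM 2. *The following hold:*

(a) $\|u_i\|_{L^2(\mu_i)}\le C\varepsilon_n$ *and* $\|v\|_{L^2(\nu)}\le C\varepsilon_n$;

(b) $\int\kappa w\,d\nu$ *is finite and tends to zero;*

(c) $\varphi\in L^1(Q_n)$, *and* $\big|\int\ell(\varphi)\,w\,d\nu\big|\le C|\ell|\varepsilon_n$ *for every affine $\ell$.*

For (a), let $d_H$ be the Hellinger distance. By Lemmas 3.2 and A.2, $d_H(P_j,P_{j-1})\le\sqrt{\delta_j}$. Each marginal was fitted during the last cycle, so each marginal of $P_n$ is within distance $\varepsilon_n$ of its target. Moreover,
$$d_H(Q_n,P_n)^2=\int(1-\sqrt\theta)^2\,dP_n\le\sum_i\int_{\{\rho_i>1\}}(\sqrt{\rho_i}-1)^2\,d\mu_i\le k\varepsilon_n^2 .$$
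Hence each marginal of $Q_n$ is within distance $(1+\sqrt k)\varepsilon_n$ of its target. Since $(1-t)^+\le2|1-\sqrt t|$, (a) follows.

For (b), use the complementary Young functions $\Phi$ and $\Psi$ of Section A.1. As $w\le(\rho-1)^+$ and $P_{n-1}$ has the marginal $\nu$,
$$\int\Psi(w)\,d\nu\le\int(\rho\log\rho-\rho+1)\,d\nu\le H(P_n|P_{n-1})=\delta_n .$$
By Young's inequality, for all small $t>0$,
$$\int\kappa w\,d\nu\le\frac1t\int\Phi(t\kappa)\,d\nu+\frac{\delta_n}t<\infty .$$
Let $n\to\infty$ and then $t\downarrow0$. The first term tends to zero by dominated convergence. This proves (b).

For (c), integrate (E2) first over $y$ and then over $x$. Since $Q_n$ is driftless,
$$\int|\varphi|\,dQ_n\le\int\kappa\,dQ_n+\int\ell_*(b)\,dQ_n<\infty ,$$
and consequently $\int\varphi\,dQ_n=\int b\,dQ_n$. Together with (2.1), this gives
$$\int(\sigma-1)\,d\nu=-\int u_1\,d\mu_1,\qquad\int\varphi\,(\sigma-1)\,d\nu=-\sum_i\int b_iu_i\,d\mu_i .$$
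By (a), both expressions are of size at most $C\varepsilon_n$, and $|\int\ell(\varphi)v\,d\nu|\le C|\ell|\varepsilon_n$. As $w=(\sigma-1)+v$, Claim 2 is proved.

CLAIM 3. $H(Q_n|R)\le\pi_n+CT_n\varepsilon_n+o(1)$.

We have $\log(dQ_n/dR)=\log\theta+s_n\le s_n$, and the left-hand side has a $Q_n$-integrable negative part. So $s_n$ is quasi-integrable and $H(Q_n|R)\le\int s_n\,dQ_n$. The options $f_{i,n}$ are $Q_n$-integrable. By Claims 1 and 2, so is $g_n^+$. Lemma 2.1 therefore gives
$$H(Q_n|R)\le\pi_n-\sum_i\int f_{i,n}u_i\,d\mu_i-\int g_nv\,d\nu+\int g_nw\,d\nu .$$
The two middle terms can be bounded using only the shortfalls. By Lemma 3.3 and Claim 2(a),
$$-\sum_i\int f_{i,n}u_i\,d\mu_i-\int g_nv\,d\nu\le\sum_i\int f_{i,0}^-u_i\,d\mu_i+\int g_0^-v\,d\nu+CT_n\varepsilon_n .$$
The integrals on the right tend to zero, since $u_i$ and $v$ are bounded by one and tend to zero in measure. For the last term, Claims 1 and 2 give
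$$\int g_nw\,d\nu\le\int\kappa w\,d\nu+\int\ell_n(\varphi)w\,d\nu\le o(1)+CT_n\varepsilon_n .$$
This verifies Claim 3.

By (4.1), there is a subsequence along which $\limsup H(Q_n|R)\le\pi_\infty$. By Lemma A.3, along a further subsequence $dQ_n/dR$ converges weakly in $L^1(R)$ to the density of a measure $Q$ with $H(Q|R)\le\pi_\infty$.

CLAIM 4. $Q\in M$.

Since $Q_n$ has mass at most one, $\int w\,d\nu\le\int v\,d\nu$. So, by Claim 2(a), the marginals of $Q_n$ converge in total variation to $\mu_1,\dots,\mu_k,\nu$. Hence these are the marginals of $Q$. By (E2) and Claim 2(b),(c),
$$\int|\varphi|\,w\,d\nu\le\int\kappa w\,d\nu+\int\ell_*(\varphi)\,w\,d\nu\longrightarrow0 .$$
The $y$-marginal of $Q_n$ is at most $(1+w)\cdot\nu$, and its $x_i$-marginal is at most $\mu_i$. It follows that
$$\lim_{N\to\infty}\limsup_n\int_{\{|Z|>N\}}|Z|\,dQ_n=0 .$$
Thus we may pass to the limit in $\int\mathbb 1_B(x)Z\,dQ_n=0$ for every measurable $B\subseteq\mathcal X$. So $Q$ is driftless. This proves Claim 4 and the theorem. □

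**5. Existence of the steps and two applications.** By Lemma 3.2, only the hedging step can fail if $I<\infty$. The following criterion excludes this.

PROPOSITION 5.1. *Let $I<\infty$. Suppose that, for $\mu$-a.e. $x$, either $r(x,\cdot)=0$ $\nu$-a.e., or $r(x,\cdot)>0$ $\nu$-a.e. and $b(x)\in\operatorname{int}K$. Then each of the following conditions implies that the algorithm is well defined:*

(i) *$\varphi$ is bounded;*

(ii) (E1) *holds and $\int e^{t|\varphi|+\kappa}\,r(x,\cdot)\,d\nu<\infty$ for all $t>0$ and $\mu$-a.e. $x$.*

PROOF. Suppose that all steps before the hedging step $n$ are defined, and let $p$ be the density of $P_{n-1}$ with respect to $\mu\otimes\nu$. For a.e. $x$, the function
$$L_x(\Delta)=\int e^{\Delta\cdot Z(x,y)}p(x,y)\,\nu(dy)$$
is finite on $\mathbb R^d$. This is obvious under (i). Under (ii), inequality (4.3) holds. Apply Jensen's inequality on a subset of $A$ of positive measure on which $|\ell^x|$ is bounded. This gives $g_{n-1}\le\kappa+\ell(\varphi)$ for some affine $\ell$, and finiteness follows.

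If $r(x,\cdot)=0$ a.e., take $\Delta(x)=0$. Otherwise $p(x,\cdot)>0$ a.e. and $b(x)\in\operatorname{int}K$, so $L_x$ is smooth, strictly convex and coercive. Its unique minimizer $\Delta(x)$ is measurable in $x$. The equation $\nabla L_x(\Delta(x))=0$ says that the drift vanishes. □

COROLLARY 5.2. *In the classical case, let $r=e^{-c}$ with $c$ finite and measurable. Assume that $I<\infty$ and $\mu(\operatorname{int}K)=1$. Suppose that one of the following holds:*

(i) *$\nu$ has compact support, and $c$ is bounded above on $A\times\mathcal Y$ for some $A$ with $\mu(A)>0$;*

(ii) *$\int e^{t|y|}d\nu<\infty$ for all $t$, and $|c(x,y)|\le C(x)(1+|y|)$ for some finite measurable function $C(x)$.*

*Then the algorithm is well defined and $H(P^*|P_n)\to0$. The same is true if the cost $c$ is replaced by $c+a|x-y|^2$ with $a\ge0$.*

PROOF. Under (i), take $\kappa$ to be a large constant. Under (ii), take $\kappa=N(1+|y|)$ and $A=\{C\le N\}$ with $N$ large. Then Proposition 5.1 and Theorem 4.2 apply. For the last assertion, note that
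$$|x-y|^2=|y|^2-|x|^2-2x\cdot(y-x)$$
is a portfolio. So the quadratic term only changes $s_0$, and by (3.1) it does not change the minimizer. □

The condition $\mu(\operatorname{int}K)=1$ follows from $I<\infty$ if $\nu$ has a Lebesgue density. Indeed, a martingale starting on the boundary of $K$ stays on it. The example in the Introduction falls under (i).

We turn to the problem of Guyon [11]. Here $k=2$ and $x=(S_1,V)\in(0,\infty)^2$ consists of the index and the VIX at the first date. The variable $y=S_2>0$ is the index a time $\tau$ later. A joint law is calibrated if it has the three given marginals and
$$E[S_2\,|\,S_1,V]=S_1,\qquad E\Big[-\frac2\tau\log\frac{S_2}{S_1}\,\Big|\,S_1,V\Big]=V^2 .$$
This is the setting of Section 2 with
$$\varphi(y)=(y,\log y),\qquad b_1(S_1)=(S_1,\log S_1),\qquad b_2(V)=(0,-\tau V^2/2).$$
Definition 3.1 is then Guyon's algorithm, up to normalizing constants. Since (E2) is automatic, Theorem 4.2 applies to every prior satisfying (E1) for which the steps exist. For his lognormal prior we obtain the following.

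COROLLARY 5.3. *Let $\nu$ have a bounded Lebesgue density $m$ with compact support in $(0,\infty)$. Let $\bar R=\mu(dx)\,q(x,y)\,dy$, where $q(x,\cdot)$ is the lognormal density with mean $S_1$ and logarithmic variance $\tau V^2$. Suppose that some calibrated law has finite entropy with respect to $\bar R$. Let $R$ be $\bar R$ conditioned on $\{m(y)>0,\ b(x)\in\operatorname{int}K\}$. Then the algorithm started at $R$ is well defined. It converges in total variation to the calibrated law of minimal entropy with respect to $\bar R$.*

PROOF. Let $P\ll\bar R$ be calibrated. It is carried by $\{m>0\}$, so $P\ll\mu\otimes\nu$. We have $b(x)\in K$ $P$-a.s., so the $b_i$ are bounded. A supporting line of $K$ meets the curve $\varphi$ in at most two points, which form a $\nu$-null set. Hence $b(x)\in\operatorname{int}K$ $P$-a.s. Thus $P\in M$, and the conditioning changes its entropy only by a constant independent of $P$.

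On the conditioning set, $r$ is a constant multiple of $q/m$. It is bounded away from zero, $\mu\otimes\nu$-a.e., when $x$ stays in a compact subset of $\{b\in\operatorname{int}K\}$. So (E) holds with a constant $\kappa$. Apply Proposition 5.1(i) and Theorem 4.2. □

**6. The exponential moment is optimal.** We now show that finite entropy and the existence of all steps do not suffice for convergence.

THEOREM 6.1. *For a Young function $F$, the following conditions are equivalent:*

(i) $\liminf_{t\to\infty}t^{-1}\log F(t)>0$.

(ii) *In the classical case, $P_n\to P^*$ in total variation whenever $\int F(|y|)\,d\nu<\infty$, $|\log r|\le C(1+|y|)$ for some constant $C$, $I<\infty$ and the algorithm started at $R$ is well defined.*

*If* (i) *fails, there is a counterexample to* (ii) *on the real line in which no weak cluster point of $(P_n)$ is a martingale coupling of $\mu$ and $\nu$.*

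PROOF. (i) ⇒ (ii) The measure $\nu$ has an exponential moment. So (E) holds with $\kappa$ a multiple of $1+|y|$, and Theorem 4.2 applies.

(ii) ⇒ (i) Suppose that (i) fails. Choose increasing $y_j\ge j^2+1$, $j\geq1$, with $\log F(y_j)\le y_j/j$. Define a symmetric probability measure $\nu$ by
$$\nu(\pm y_j)=\eta_j=\frac{10^{-3}\,2^{-j}}{y_j^2+F(y_j)},\qquad\nu(\pm1)=\frac12-\sum_j\eta_j .$$
Then $y^2$ and $F(|y|)$ are $\nu$-integrable, and
$$(6.1)\qquad\int_{\{|y|>1\}}|y|\,d\nu\le0.002,\qquad\log(1/\eta_j)=o(y_j).$$
Let $a=0.9$ and let $\mu$ be uniform on $\{-a,0,a\}$. Up to a common normalizing constant, put
$$r(0,y)=1,\qquad r(\pm a,y)=e^{-|y|}/\nu(y).$$
By (6.1), $r$ is bounded, and clearly $|\log r|\le C(1+|y|)$.

To see that $I<\infty$, send the points $\pm a$ to $\{-1,1\}$ with the martingale probabilities. This uses mass $1/3$ at each of $-1$ and $1$. Send $0$ to the rest of $\nu$, which is symmetric. The resulting element of $M$ has a bounded density with respect to $R$.

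We show by induction that all steps are defined and that every iterate has the form
$$(6.2)\qquad P_n(0,y)=\alpha\,e^{g(y)}\nu(y),\qquad P_n(\pm a,y)=\beta\,e^{g(y)}e^{\pm\Delta y-|y|},$$
where $\alpha,\beta>0$, the function $g$ is even and bounded, and $|\Delta|<1$. This is true for $R$. By symmetry, a marginal step for $\mu$ changes only $\alpha$ and $\beta$. After a marginal step for $\nu$,
$$e^{-g(y)}=\alpha+2\beta\cosh(\Delta y)\,e^{-|y|}/\nu(y).$$
This function is even and at least $\alpha$. It is bounded by (6.1), as $|\Delta|<1$.

Consider a hedging step. At $x=0$ the drift is already zero. No other tilt is possible there, since neither tail of $\nu$ has an exponential moment. At $x=a$, the weights $e^{g(y)}e^{\Delta'y-|y|}$ are summable exactly when $|\Delta'|<1$. On this interval, the mean of the normalized weights is continuous and strictly increasing in $\Delta'$.

As $\Delta'\uparrow1$, the total weight tends to infinity. Each single weight stays bounded, and so do the mass and the first moment of the negative half-line. So the mean tends to $+\infty$. Likewise, it tends to $-\infty$ as $\Delta'\downarrow-1$. Hence exactly one $\Delta'\in(-1,1)$ gives the mean $a$. By symmetry, the solution at $x=-a$ is $-\Delta'$. This proves (6.2).

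By (6.2), $P_n(a,1)/P_n(a,-1)=e^{2\Delta}<8$. So, for all $n$,
$$P_n(a,1)-8P_n(a,-1)<0 .$$
On the other hand, let $P\in M$ and $p_\pm=P(a,\pm1)$. The martingale property at $a$ and (6.1) give $p_+-p_-\ge a/3-0.002=0.298$. As $p_++p_-\le1/3$, we get $p_-\le0.018$. Hence
$$p_+-8p_-\ge0.298-7\cdot0.018>0.17 .$$
The state space is a closed discrete subset of the plane, so no weak cluster point of $(P_n)$ lies in $M$. □

REMARK 6.2. In the example, (E1) holds with $A=\{0\}$ and a constant $\kappa$. Only (E2) fails. We do not know whether (E1) can be omitted from Theorem 4.2.

**7. A capped algorithm which always converges.** In the example above, the option on the second date never penalizes the tails enough for the hedge to reach the required level. This can be repaired by building a suitable Young function into the initial position. If, in addition, each update is capped, then no superhedging is needed and the one-period structure becomes irrelevant.

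In this section, $(\Omega,\mathcal F,R)$ is any probability space, and $X_1,\dots,X_k$ are measurable maps with target laws $\mu_1,\dots,\mu_k$. Let $\mathcal C$ be a convex set of probability measures such that
$$(7.1)\qquad\{P\in\mathcal C:H(P|R)\le a\}\ \text{ is closed in total variation for every }a.$$
Let $M$ be the set of $P\in\mathcal C$ under which each $X_i$ has law $\mu_i$, and assume that $I=\inf_MH(\cdot|R)<\infty$. We also assume $R\circ X_i^{-1}\ll\mu_i$. This can be arranged by conditioning $R$ on an event of full measure for all $P\in M$, which changes the entropy on $M$ by a constant.

For bounded measurable $\psi$, put
$$\Lambda(\psi)=\inf_{P\in\mathcal C}\Big(H(P|R)-\int\psi\,dP\Big).$$
The infimum may be restricted to one of the sets in (7.1). Apply Theorem A.4 to the probability measure proportional to $e^\psi R$. It shows that there is a unique minimizer $P_\psi$ and that
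$$(7.2)\qquad H(P|R)-\int\psi\,dP\ge\Lambda(\psi)+H(P|P_\psi),\qquad P\in\mathcal C.$$
If $\mathcal C$ consists of martingale measures, $P_\psi$ is a minimal entropy martingale measure in the sense of [9]. Its computation takes the place of the hedging step.

The *capped algorithm* starts from $\psi_{i,0}=0$. Put $\psi_n=\sum_i\psi_{i,n}(X_i)$ and $P_n=P_{\psi_n}$. Let $\rho_{i,n}\cdot\mu_i$ be the law of $X_i$ under $P_n$, and set
$$h_{i,n}=(-1)\vee(-\log\rho_{i,n})\wedge1,\qquad\psi_{i,n+1}=\psi_{i,n}+h_{i,n}/k .$$
The averaging by $1/k$ is taken from Darroch and Ratcliff [6]. All steps are defined, since every $\psi_n$ is bounded.

THEOREM 7.1. *There is a unique minimizer $P^*\in M$, and the capped algorithm satisfies $H(P^*|P_n)\to0$.*

PROOF. Let $D_n=\Lambda(\psi_n)+\sum_i\int\psi_{i,n}\,d\mu_i$. By (7.2),
$$(7.3)\qquad H(P|P_n)\le H(P|R)-D_n,\qquad P\in M.$$
In particular, $D_n\le I$. Put $h=\psi_{n+1}-\psi_n$. By (7.2), Lemma A.2(ii) and convexity,
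$$\Lambda(\psi_{n+1})-\Lambda(\psi_n)\ge-\log\int e^h\,dP_n\ge-\frac1k\sum_i\int(e^{h_{i,n}}-1)\rho_{i,n}\,d\mu_i .$$
Let $\gamma$ and $\Theta$ be as in Lemma A.1, and put $\gamma_{i,n}=\int\gamma(\rho_{i,n})\,d\mu_i\ge0$. The last inequality says that $D_{n+1}-D_n\ge k^{-1}\sum_i\gamma_{i,n}$. Hence $\sum_{i,n}\gamma_{i,n}<\infty$.

By Lemma A.1, $\|h_{i,n}\|_{L^2(\mu_i)}^2\le6\gamma_{i,n}$. The partial sums of a square summable sequence are $o(\sqrt n)$. Therefore
$$|\psi_{i,n}|\le n,\qquad\|\psi_{i,n}\|_{L^2(\mu_i)}^2=o(n).$$
Apply (A.1) with $t=\psi_{i,n}/n$ and $u=\rho_{i,n}-1$, and use Lemma A.1 again. This yields
$$H(P_n|R)-D_n=\sum_i\int\psi_{i,n}(\rho_{i,n}-1)\,d\mu_i\le\sum_i\Big(4n\gamma_{i,n}+\frac1{2n}\|\psi_{i,n}\|^2_{L^2(\mu_i)}\Big).$$
Since $\liminf_n n\sum_i\gamma_{i,n}=0$, the right-hand side tends to zero along a subsequence.

By Lemma A.3, the densities of this subsequence have a weak cluster point, which defines a measure $Q$ with $H(Q|R)\le\lim D_n$. The sets in (7.1) are convex and closed, hence weakly closed, so $Q\in\mathcal C$. Moreover, $\int\Theta(\rho_{i,n}-1)\,d\mu_i\to0$ implies $\rho_{i,n}\to1$ in $L^1(\mu_i)$. Thus $Q\in M$ and $D_n\uparrow I$. Now (7.3) gives convergence and uniqueness. □

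COROLLARY 7.2. *Let $(S_t)_{t\in\mathbb T}$ be an adapted $\mathbb R^d$-valued process, where $1\in\mathbb T\subseteq[0,1]$. Let $\mathcal C$ be the set of martingale measures for $S$. Suppose that $X_k=S_1$, that $\mu_k$ has a finite first moment and that $I<\infty$. Let $F$ be any Young function with $\int F(|y|)\,d\mu_k<\infty$. Then the capped algorithm, run with the prior $R'\propto e^{-F(|S_1|)}R$, converges in total variation to the calibrated martingale measure of minimal entropy with respect to $R$.*

PROOF. Such an $F$ exists by the theorem of de la Vallée Poussin. On $M$, the entropies with respect to $R$ and $R'$ differ by a constant. So it suffices to check (7.1) for $R'$. For $P\in\mathcal C$ and $t\in\mathbb T$, Jensen's inequality and Lemma A.2(ii) give
$$E_P[F(|S_t|)]\le E_P[F(|S_1|)]\le H(P|R')+\log\int e^{F(|S_1|)}\,dR' ,$$
and the last term is finite. Thus $S_t$ is integrable uniformly over each entropy sublevel set of $\mathcal C$. Hence the identities $E_P[\mathbb 1_B(S_1-S_t)]=0$, $B\in\mathcal F_t$, pass to limits in total variation. So does the entropy bound, by Lemma A.3. □

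In particular, the capped algorithm solves the example of Section 6. It also solves the problem of Section 2, and hence Guyon's problem, whenever $I<\infty$ and $\varphi$ and the $b_i$ are merely integrable. For this, let $\mathcal C$ be the set of driftless probability measures, and take $R'\propto\exp(-F(|\varphi|)-\sum_iF(|b_i|))\,R$ with $F$ chosen so that the exponent has a finite price. As above, $Z$ is then integrable uniformly over each sublevel set, which gives (7.1).

## APPENDIX

**A.1. Young functions.** By a Young function we mean a convex $F:[0,\infty)\to[0,\infty)$ with $F(0)=0$ and $F(t)/t\to\infty$. The functions
$$\Phi(t)=e^t-1-t,\qquad\Psi(u)=(1+u)\log(1+u)-u$$
are complementary, so $tu\le\Phi(t)+\Psi(u)$ for $t,u\ge0$. Let $\Theta(u)=u^2/2$ for $|u|\le1$ and $\Theta(u)=|u|-1/2$ otherwise. Then
$$(\mathrm A.1)\qquad tu\le\Theta(u)+t^2/2\qquad\text{for }|t|\le1,\ u\in\mathbb R.$$

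LEMMA A.1. *For $\rho\ge0$, let $\gamma(\rho)=\max_{|t|\le1}\{t-\rho(e^t-1)\}$. The maximum is attained at $h=(-1)\vee(-\log\rho)\wedge1$, and*
$$\gamma(\rho)\ge h^2/6,\qquad\gamma(\rho)\ge\Theta(\rho-1)/4 .$$

PROOF. The first assertion follows by differentiation. For $e^{-1}\le\rho\le e$, we have $\gamma(\rho)=e^{-h}-1+h\ge h^2/(2e)$. Outside this interval, $\gamma(\rho)$ is at least its value at the nearest endpoint. This gives the first inequality.

For $\rho\le2$, take $t=(1-\rho)/4$ and use $e^t-1-t\le t^2$ to obtain $\gamma(\rho)\ge(1-\rho)^2/8$. For $\rho\ge2$, take $t=-1/2$ to obtain $\gamma(\rho)\ge\rho/3-1/2\ge(\rho-3/2)/4$. □

**A.2. Entropy and Hellinger distance.** For a finite measure $Q$ and a probability measure $P$, put $H(Q|P)=\int q\log q\,dP$ if $Q=q\cdot P$, and $H(Q|P)=\infty$ if $Q\not\ll P$. As $q\log q\ge-1/e$, the negative part of $\log q$ is always $Q$-integrable. The Hellinger distance $d_H$ of two finite measures is the $L^2$ distance between the square roots of their densities with respect to a common dominating measure. It is a metric, and it decreases on passing to marginals. The following facts are classical.

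LEMMA A.2. *For probability measures $P$ and $Q$:*

(i) *$d_H(Q,P)^2\le H(Q|P)$ and $\|Q-P\|^2\le2H(Q|P)$, where $\|\cdot\|$ is the total variation norm;*

(ii) *$\int h\,dQ\le H(Q|P)+\log\int e^h\,dP$ for measurable $h$ bounded below;*

(iii) *$H(Q|P)$ decreases on passing to marginals.*

LEMMA A.3. *Let $Q_n$ be finite measures with $\limsup H(Q_n|R)\le a<\infty$. Then a subsequence of $dQ_n/dR$ converges weakly in $L^1(R)$. Every such limit is the density of a measure $Q$ with $H(Q|R)\le a$.*

PROOF. For large $n$, the densities are uniformly integrable by the criterion of de la Vallée Poussin. So they are relatively weakly sequentially compact by the Dunford–Pettis theorem. The functional $q\mapsto\int q\log q\,dR$ is convex and, by Fatou's lemma, lower semicontinuous on $L^1_+(R)$. Hence it is weakly lower semicontinuous. □

**A.3. Entropy projections.** Section 7 uses Theorems 2.1 and 2.2 of Csiszár [5] in the following form.

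THEOREM A.4. *Let $\mathcal E$ be a convex set of probability measures with $\inf_{\mathcal E}H(\cdot|R)<\infty$. If $\mathcal E$ is closed in total variation, the infimum is attained. Whenever it is attained, the minimizer $Q$ is unique and $H(P|R)\ge H(P|Q)+H(Q|R)$ for all $P\in\mathcal E$.*
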